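\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Nat}{{\mathbb N}}
\newcommand{\Ak}{{\mathcal A}}
\newcommand{\Dk}{{\mathcal D}}
\newcommand{\Kk}{{\mathcal K}}
\newcommand{\bt}{{\bf t}}
\newcommand{\eps}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\lam}{\lambda}
\newcommand{\Lam}{\Lambda}
\newcommand{\Gam}{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Rates of topological mixing]
{Sharp rates of topological mixing for substitutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kenyon, Sadun and Solomyak gave criteria for a primitive substitution on two
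letters to be topologically mixing. We determine how long the mixing takes.
Let $\theta_1>|\theta_2|$ be the eigenvalues of the substitution matrix. If
$|\theta_2|>1$, then for every pair of words of length $L$, the largest distance
at which they fail to occur has order exactly
$L^{1+\log\theta_1/\log|\theta_2|}$. If $|\theta_2|=1$, it is exponential in $L$.
We also obtain two-sided bounds for the $\R$-actions, with arbitrary tile lengths.
The exponential law is proved on any alphabet, provided that $\theta_1$ is a
Pisot number, $|\theta_2|=1$, and the eigenvalues of modulus one are semisimple.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $X\subset\Ak^\Z$ be a subshift on a finite alphabet, with left shift $S$.
A word is {\em allowed} if it occurs in a point of $X$. For allowed words $U,V$,
let $D(U,V)$ be the set of $n\ge1$ such that some $x\in X$ has an occurrence
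of $U$ starting at $0$ and an occurrence of $V$ starting at $n$. The $\Z$-action
$(X,S)$ is {\em topologically mixing} exactly when the {\em mixing time}
$$
\tau(U,V)=\sup\big(\Nat\setminus D(U,V)\big)
$$
is less than $+\infty$ for all $U,V$.

Write $\ell(W)$ for the column vector that counts the letters of a word $W$.
A positive row vector $\bt=(t_a)_{a\in\Ak}$ of tile lengths turns the points of
$X$ into tilings of the line, on which $\R$ acts by translation. Let
$D_\bt(U,V)$ be the set of numbers $\bt\cdot\ell(x[0,n))$, with $x$ and $n$ as
above. The $\R$-action is topologically mixing exactly when
$$
\tau_\eps(U,V)=\sup\{s>0:\ {\rm dist}(s,D_\bt(U,V))>\eps\}
$$
is less than $+\infty$ for all $U,V$ and all $\eps>0$.

\medskip

Throughout, $X$ is the subshift of a primitive aperiodic substitution $\zeta$;
see \cite{Que} for background. The substitution matrix $M$ is defined by
$\ell(\zeta(W))=M\ell(W)$. Its eigenvalues, listed with multiplicity, are
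$\theta=\theta_1>|\theta_2|\ge|\theta_3|\ge\cdots$. The letters $c,C$ stand for
positive constants that depend only on $\zeta$ and $\bt$ and may change from
line to line. We write $f\asymp g$ for $cg\le f\le Cg$.

Dekking and Keane \cite{DK} showed that these systems are never strongly mixing,
and gave a topologically mixing example. The case $\Ak=\{0,1\}$ was analyzed by
Kenyon, Sadun and Solomyak \cite{KSS}, following partial results of Livshits.
Let $a(n)$ and $b(n)$ be the smallest and the largest number of $0$'s in an
allowed word of length $n$, and consider the conditions
\begin{gather}
\gcd(|\zeta^m(0)|,|\zeta^m(1)|)=1\quad\mbox{for all } m\ge1,\label{gcd}\\
t_1/t_0\notin\Q,\label{irr}\\
b(n)-a(n)\to\infty .\label{exc}
\end{gather}
By \cite[Prop.~1.1 and Thm.~1.4]{KSS}, the $\Z$-action is topologically mixing if
and only if (\ref{gcd}) and (\ref{exc}) hold, and the $\R$-action is
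topologically mixing if and only if (\ref{irr}) and (\ref{exc}) hold.
Condition (\ref{exc}) fails when $|\theta_2|<1$. It is automatic when
$|\theta_2|>1$, and this gives the main theorem of \cite{KSS}.
Miro, Rust, Sadun and Tadeo \cite{MRST} extended the method to random
substitutions. These results are qualitative. Rates are known for measure-theoretic
{\em weak} mixing, see for instance \cite{BS}, but they concern averages over
time and do not bound $\tau$.

Our main result gives the order of $\tau$ for every topologically mixing
substitution on two letters. Put $\alpha=\log|\theta_2|/\log\theta$, and
$$
w(x)=\begin{cases}x^\alpha,&|\theta_2|>1,\\ \log x,&|\theta_2|=1,\end{cases}
\qquad\quad
\Psi(x)=w^{-1}(x)=\begin{cases}x^{1/\alpha},&|\theta_2|>1,\\ e^x,&|\theta_2|=1.\end{cases}
$$

\begin{theorem}\label{th-main}
Let $\Ak=\{0,1\}$, and suppose that (\ref{gcd}) and (\ref{exc}) hold. Then for
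all allowed words $U,V$ of the same length $L\ge C$:

{\bf (i)} if $|\theta_2|>1$, then $\tau(U,V)\asymp L^{1+1/\alpha}$;

{\bf (ii)} if $|\theta_2|=1$, then $\log\tau(U,V)\asymp L$;

{\bf (iii)} for $N\ge CL$, the proportion of the integers in $[N,2N]$ that belong
to $D(U,V)$ is $\asymp\min\{1,\,w(N/L)/L\}$.
\end{theorem}

For the $\R$-action the answer also involves the arithmetic of the tile lengths.
Let $(A_m,B_m)=\bt M^m$. Let $Q_m(\eps)$ be the least $Q$ such that every real
number is within $\eps$ of
\begin{equation}\label{Q}
\{iA_m+jB_m:\ i,j\in\Z,\ 0\le j<Q\}.
\end{equation}
This is a covering time for the circle rotation by $B_m/A_m$.

\begin{theorem}\label{th-flow}
Let $\Ak=\{0,1\}$, and suppose that (\ref{irr}) and (\ref{exc}) hold. There is
an integer $m_0$ such that for all allowed $U,V$ of length $L\ge C$ and all
$\eps\in(0,1]$, with $m=\lfloor\log L/\log\theta\rfloor$,
$$
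cL\,\Psi\big(c\,Q_{m-m_0}(\eps)\big)\le\tau_\eps(U,V)\le
CL\,\Psi\big(C\,Q_{m+m_0}(\eps)\big).
$$
\end{theorem}

\begin{cor}\label{cor}
In the setting of Theorem \ref{th-flow}:

{\bf (i)} $\tau_\eps(U,V)\ge cL\,\Psi(cL/\eps)$ for every $\bt$;

{\bf (ii)} if $\bt$ is a Perron--Frobenius eigenvector, then
$\tau_\eps(U,V)\asymp L(L/\eps)^{1/\alpha}$;

{\bf (iii)} for Lebesgue almost every $\bt$,
$\tau_\eps(U,V)\le CL\,\Psi\big(C(L/\eps)\log^3(L/\eps)\big)$.
\end{cor}

\noindent{\bf Remarks.}

1. The lower bounds hold for every pair of words, not just for the worst pair.

2. The upper bounds contain the sufficiency half of the criteria in \cite{KSS}.
Following the constants through the proof of \cite[Prop.~3.6]{KSS} gives
$\tau\le CL^{1+2/\alpha}$ when $|\theta_2|>1$. When $|\theta_2|=1$ that proof
gives no rate, because (\ref{exc}) comes with none.

\medskip

The missing rate is supplied by a dichotomy.

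\begin{prop}\label{prop-gap}
Let $\Ak=\{0,1\}$ and $|\theta_2|=1$. Then either $\liminf(b(n)-a(n))<\infty$,
or $b(n)-a(n)\asymp\log n$ for all large $n$.
\end{prop}

The logarithmic upper bound, and its sharpness along a subsequence, are known;
see \cite{Adam,BFR}. The point here is that the lower bound holds for {\em all}
large $n$. We prove more than this: among the words of a given geometric length,
the discrepancy takes all the values of an arithmetic progression with bounded step
and logarithmically many terms. That statement is valid on any alphabet, and it
leads to the next theorem. We count the integers $\ge2$ among the Pisot numbers.

\begin{theorem}\label{th-many}
Let $\Ak$ be arbitrary. Suppose that $\theta$ is a Pisot number, that
$|\theta_2|=1$, and that the eigenvalues of modulus one are semisimple. If the
$\Z$-action is topologically mixing, then $\log\tau(U,V)\asymp L$ for all allowed
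$U,V$ of length $L\ge C$.
\end{theorem}

For a general substitution we obtain lower bounds only.

\begin{prop}\label{prop-low}
Let $\Ak$ be arbitrary, and put
$\beta=\sum_{i\ge2}\log^+|\theta_i|/\log\theta$. For all allowed $U,V$ of length
$L\ge C$ we have $\tau(U,V)\ge cL^2$. Moreover,
$\tau(U,V)\ge L^{1+1/\beta}(\log L)^{-C}$ if $\beta>0$, and
$\tau(U,V)\ge\exp(L^c)$ if $\beta=0$.
\end{prop}

In Section 3 we derive Theorems \ref{th-main} and \ref{th-flow} from
Proposition \ref{prop-gap}. The planar picture used there comes from \cite{KSS}.
Proposition \ref{prop-gap} is proved in Section 4, by means of the overlaps of
Solomyak \cite{Sol}. The remaining proofs are in Section 5.

\section{Preliminaries}

For the $\Z$-action we take $\bt=(1,\ldots,1)$, so that $D_\bt=D$. Let
$\bt^{(m)}=\bt M^m$. Its entries are $\asymp\theta^m$. We use three standard facts.

{\em Linear recurrence} \cite{DHS}. Every allowed word of length at least $CL$
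contains all the allowed words of length $L$. In particular, there are at most
$CL$ allowed words of length $L$.

{\em Recognizability} \cite{Mos}. Every $x\in X$ is, in a unique way, a shift of
a point $\zeta^m(y)$ with $y\in X$. So $x$ is cut uniquely into
{\em $m$-supertiles} $\zeta^m(a)$. For $m=1$ the cutting is determined locally.
By iteration, the letters within distance $C\theta^m$ of a position determine
whether an $m$-supertile starts there, and which one.

{\em Discrepancy.} Splitting an allowed word into supertiles of increasing and
then decreasing order gives
\begin{equation}\label{acc}
\ell(W)=\sum_{j=0}^{J}M^jv_j,\qquad\theta^J\le C|W|,
\end{equation}
where the $v_j$ lie in a fixed finite set. Let $h$ be a left eigenvector with
eigenvalue $\theta_i$, and let $|W|\ge2$. Then $|h\cdot\ell(W)|$ is at most a
constant times $|W|^{\log|\theta_i|/\log\theta}$, $\log|W|$, or $1$, according as
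$|\theta_i|>1$, $=1$, or $<1$. For generalized eigenvectors the first two bounds
hold with an extra power of $\log|W|$, and the third is unchanged.

\medskip

Define
$$
\Lam_m=\{\bt^{(m)}\cdot\ell(W):\ W\mbox{ allowed}\},\qquad
\Lam_m'=\{\bt^{(m)}\cdot\ell(0W):\ 0W1\mbox{ allowed}\}.
$$

\begin{lemma}\label{lem-red}
There is $m_0$ with the following property. Let $U,V$ be allowed words of length
$L\ge C$, and let $m=\lfloor\log L/\log\theta\rfloor$. Then there are numbers
$d_\pm=O(L)$, which are integers in the case of the $\Z$-action, such that on the
half-line $[CL,\infty)$,
$$
d_++\Lam'_{m+m_0}\ \subset\ D_\bt(U,V)\ \subset\ d_-+\Lam_{m-m_0}.
$$
\end{lemma}

{\em Proof.} If $m_0$ is large, then $U$ occurs in $\zeta^{m+m_0}(0)$ and $V$
occurs in $\zeta^{m+m_0}(1)$, by linear recurrence. Applying $\zeta^{m+m_0}$ to
$0W1$ gives the first inclusion. By recognizability, each of $U$ and $V$ has a
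position at which an $(m-m_0)$-supertile starts in every occurrence of that word.
The distance between two such positions belongs to $\Lam_{m-m_0}$. \qed

\section{Proofs of Theorems \ref{th-main} and \ref{th-flow}}

In this section $\Ak=\{0,1\}$ and (\ref{exc}) holds, so that $|\theta_2|\ge1$. Let
$\lam$ and $h$ be left eigenvectors for $\theta$ and $\theta_2$. The entries of $h$
have opposite signs. By (\ref{acc}),
\begin{equation}\label{hup}
|h\cdot\ell(W)|\le Cw(|W|)\qquad(|W|\ge2).
\end{equation}

\begin{lemma}\label{lem-width}
We have $b(n)-a(n)\ge cw(n)$ for all large $n$.
\end{lemma}

{\em Proof.} For $|\theta_2|=1$ this is Proposition \ref{prop-gap}. For
$|\theta_2|>1$ it is \cite[Prop.~1.5]{KSS}, and here is a short argument. The
vector of letter frequencies is annihilated by $h$. So $h\cdot\ell(W)$ has mean
zero over the words of length $n$, and hence $|h\cdot\ell(W)|\le C(b(n)-a(n))$ for
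these words. Cut $\zeta^k(0)$ into blocks of length $n$ and a shorter remainder.
By (\ref{hup}),
$$
|h_0|\,|\theta_2|^k\le C\frac{\theta^k}{n}(b(n)-a(n))+Cn^\alpha.
$$
Take the least $k$ for which the left side is at least twice the last term. Then
$\theta^k\le C'n$, and the claim follows. \qed

\medskip

The next two lemmas describe $\Lam_m'$ from the inside and $\Lam_m$ from the
outside. We abbreviate $(A,B)=(A_m,B_m)$.

\begin{lemma}\label{lem-in}
For $s\ge C\theta^m$ there is $s_0$ with $|s-s_0|\le C\theta^m$ such that
$$
s_0+iA+jB\in\Lam_m'\quad\mbox{for all integers } i,j\mbox{ with }
|i|,|j|\le cw(s/\theta^m).
$$
\end{lemma}

{\em Proof.} We first recall \cite[Lem.~3.4]{KSS}: if $a(n)<k\le b(n)$, then there
is an allowed word $0W1$ with $\ell(0W)=(k,n-k)^T$. Indeed, as a window of length $n$
slides along a point of $X$, the number of $0$'s in it must at some moment drop
from $k$ to $k-1$. At that moment a $0$ leaves the window and a $1$ enters it.

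The functions $a$ and $b$ have increments $0$ or $1$. Put
$k_n=\lfloor(a(n)+b(n))/2\rfloor$ and $z_n=(k_n,n-k_n)^T$. Then
$\bt^{(m)}\cdot z_n$ increases by $A$ or $B$ at each step. So we can choose
$n\asymp s/\theta^m$ for which $s_0=\bt^{(m)}\cdot z_n$ is within $C\theta^m$ of $s$.

Suppose that $|i|,|j|\le r$, where $6r+2\le b(n)-a(n)$, and let $n'=n+i+j$. Then
$$
a(n')\le a(n)+2r<k_n+i\le b(n)-2r\le b(n').
$$
Hence $z_n+(i,j)^T=\ell(0W)$ for some allowed word $0W1$.
By Lemma \ref{lem-width}, we may take $r\ge cw(s/\theta^m)$. \qed

\begin{lemma}\label{lem-out}
For $s\ge C\theta^m$, the set $\Lam_m\cap[s-1,s+A+1]$ is contained in
$\{iA+jB:\ i\in\Z,\ j\in I\}$, where $I$ is an interval of at most
$Cw(s/\theta^m)$ integers.
\end{lemma}

{\em Proof.} The words $W$ in question have length $\asymp s/\theta^m$. On their
vectors $\ell(W)$, the linear form $\theta^{-m}\bt^{(m)}$ varies by $O(1)$, and the
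form $h$ is bounded by $Cw(s/\theta^m)$. Now
$\theta^{-m}\bt^{(m)}=\gamma\lam+\gamma'(\theta_2/\theta)^mh$ with $\gamma\ne0$.
So these two forms have bounded norms, and their determinant is a nonzero constant.
Therefore the vectors $\ell(W)$ form a set of diameter at most $Cw(s/\theta^m)$. \qed

\medskip

{\em Proof of Theorem \ref{th-flow}, assuming Proposition \ref{prop-gap}.}
Note that $Q_k(\eps)\ge A_k/(2\eps)\ge c\theta^k$.

For the upper bound, work at level $k=m+m_0$ and put $Q=Q_k(\eps)$. Let
$s\ge C\theta^k\Psi(CQ)$, and let $s_0$ be given by Lemma \ref{lem-in}. There are
integers $i$ and $0\le j<Q$ with $|s_0+iA_k+jB_k-s|\le\eps$. Necessarily
$|i|\le C'Q$. If $C$ is large, both $i$ and $j$ are in the range covered by
Lemma \ref{lem-in}. So ${\rm dist}(s,\Lam_k')\le\eps$, and Lemma \ref{lem-red} gives
the bound.

For the lower bound, work at level $k=m-m_0$, and put $Q=Q_k(\eps)$ and
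$s=\theta^k\Psi(cQ)$. If $c$ is small, the interval $I$ of Lemma \ref{lem-out} has
fewer than $Q$ elements. The set $\{iA_k+jB_k:\ i\in\Z,\ j\in I\}$ is
$A_k$-periodic, and by the minimality of $Q$ it is not $\eps$-dense. So some point of
$[s,s+A_k]$ is at distance more than $\eps$ from $\Lam_k$. Since $s/L$ is large
when $L$ is large, Lemma \ref{lem-red} gives $\tau_\eps(U,V)\ge s/2$. \qed

\medskip

{\em Proof of Theorem \ref{th-main}, assuming Proposition \ref{prop-gap}.}
By (\ref{gcd}), the least $Q$ for which the set (\ref{Q}) equals $\Z$ is
$A_m\asymp\theta^m$. Repeat the preceding proof with this $Q$, with $\eps=0$, and with
integer times. It gives
$$
cL\Psi(cL)\le\tau(U,V)\le CL\Psi(CL),
$$
which is (i) and (ii).

For (iii), consider an interval of $A_k$ consecutive integers at a location
$\asymp N$, where $k=m\pm m_0$. For each $j$, exactly one number $iA_k+jB_k$ lies in
it, and the values $0\le j<A_k$ give distinct numbers. By Lemma \ref{lem-in}, the
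interval contains at least $\min\{A_k,cw(N/L)\}$ elements of $\Lam_k'$. By
Lemma \ref{lem-out}, it contains at most $Cw(N/L)$ elements of $\Lam_k$. Now apply
Lemma \ref{lem-red}. \qed

\section{Proof of Proposition \ref{prop-gap}}

Until the last step of this section the alphabet is arbitrary. We assume that
$\theta\ge4$ is a Pisot number, and that $g$ is an integer row vector with $gM=g$.
Let $\lam$ be a positive left eigenvector for $\theta$ with entries in $\Z[\theta]$,
and let $\lam_*=\max_a\lam_a$. We call $\lam\cdot\ell(W)$ the {\em natural length}
of $W$. The other Galois conjugates of $\lam$ are eigenvectors for eigenvalues
inside the unit circle. So (\ref{acc}) shows that
\begin{equation}\label{conj}
\mbox{the other conjugates of }\lam\cdot\ell(W),\ W\mbox{ allowed, are bounded by a
constant }K.
\end{equation}
For a fixed integer $q$, only finitely many elements of $q^{-1}\Z[\theta]$ have all
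their conjugates below a given bound. In particular, distinct natural lengths differ
by at least a positive constant.

For $\sigma>0$, let
$$
\Delta(\sigma)={\rm diam}\{g\cdot\ell(W):\ W\mbox{ allowed},\
|\lam\cdot\ell(W)-\sigma|\le\lam_*\}.
$$
Our standing hypothesis is
\begin{equation}\label{H}
\Delta(\sigma)\to\infty\quad\mbox{as }\sigma\to\infty.
\end{equation}

An {\em overlap} is a triple $\om=(a,b,o)$ such that the tiles $[0,\lam_a]$ and
$[o,o+\lam_b]$ have intersecting interiors. The number $o$ is its {\em offset}, and
its {\em length} is the length of the intersection. It is {\em thick} if its length
is at least $\delta=\frac14\min_a\lam_a$. Suppose that $Pa'$ is a prefix of
$\zeta^n(a)$, that $P'b'$ is a prefix of $\zeta^n(b)$, and that
$$
\om'=\big(a',\,b',\ \theta^no+\lam\cdot(\ell(P')-\ell(P))\big)
$$
is an overlap. Then $\om'$ is an {\em $n$-descendant} of $\om$ (a {\em child} if
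$n=1$), with {\em gain} $g\cdot(\ell(P')-\ell(P))$. Let $\Gam_n(\om,\om')$ be the set
of gains with which $\om'$ arises. Since $gM=g$, gains add along chains of
descendants:
\begin{equation}\label{add}
\Gam_{n+n'}(\om,\om'')\supset\Gam_n(\om,\om')+\Gam_{n'}(\om',\om'').
\end{equation}

Overlaps record words in the following way. Let $\sigma\ge2\lam_*$. Say that a word
$W$ {\em realizes} $(a,b,o)$ at distance $\sigma$ if $W$ begins with $a$, the word
$Wb$ is allowed, and $\lam\cdot\ell(W)=\sigma+o$. In that case each $n$-descendant is
realized at distance $\theta^n\sigma$ by a subword $W'$ of $\zeta^n(Wb)$, and
$g\cdot\ell(W')$ equals $g\cdot\ell(W)$ plus the gain.

\begin{prop}\label{prop-ap}
Assume (\ref{H}). There is a finite set $\Dk\subset\Nat$ with the following property.
Let $\sigma$ be large, and let $j\ge0$ be an integer with $\theta^{2j}\le\sigma$.
Then there are $d\in\Dk$ and words $W_0,\ldots,W_J$, with $J\ge c\log\sigma$, which
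all realize the same thick overlap at distance $\theta^{-j}\sigma$ and satisfy
$$
g\cdot\ell(W_i)=g\cdot\ell(W_0)+id,\qquad0\le i\le J.
$$
\end{prop}

The idea is to pass down through the levels in stages, each of which adds a
progression whose length is proportional to the number of levels it uses. When the
offset stays away from a certain finite set, stages of bounded length suffice. When
it comes very close to that set, it follows a finite graph for a long time, and the
graph supplies a long progression.

We begin with some observations. An open interval of length $4\delta$ contains at
most one tile endpoint from each of the two rows of tiles. So it meets at most three
overlaps, and one of them has length at least $4\delta/3$. Since $\theta\ge4$,
\begin{equation}\label{child}
\mbox{every thick overlap has a child of length at least }4\delta/3.
\end{equation}
By (\ref{conj}), the number of distinct $n$-descendants of an overlap is bounded by a
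constant $N_0$, independent of the overlap and of $n$. Put
$$
\kappa_n(\om)=\max_{\om'\ {\rm thick}}\#\Gam_n(\om,\om'),
$$
and call $\om$ {\em tame} if $\sup_n\kappa_n(\om)<\infty$. By (\ref{add}), the
descendants of a tame overlap are tame.

List the $n$-descendants of $\om$ from left to right, with repetitions. Consecutive
gains differ by a bounded amount. For large $n$, every entry is at most two places
away from a thick one, and the thick entries carry at most $N_0\kappa_n(\om)$ different
gains. Therefore,
\begin{equation}\label{tame}
\mbox{if $\om$ is tame, its gains at depth $n$ form a set of bounded diameter.}
\end{equation}

\begin{lemma}\label{lem-fin}
For every $\delta'>0$, there are only finitely many tame overlaps of length at
least $\delta'$.
\end{lemma}

{\em Proof.} Otherwise there are two of them, $(a,b,o)$ and $(a,b,o+r)$, with $r>0$ as
small as we like. The two intersections have a common subinterval $I$ of length
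$\delta'/2$. Tile $[0,\theta^n\lam_b]$ according to $\zeta^n(b)$. For $p\in\theta^nI$,
let $W_p$ be the word that starts with the tile containing $p-\theta^n(o+r)$ and stops
just before the tile containing $p-\theta^no$. Each of our two overlaps has an
$n$-descendant lying over $p$, and their gains differ by $g\cdot\ell(W_p)$. By
(\ref{tame}), the numbers $g\cdot\ell(W_p)$ form a set whose diameter is bounded
independently of $n$.

If $r$ is small compared with $\delta'$ and $n$ is large, linear recurrence shows that
every allowed word of natural length within $\lam_*$ of $\theta^nr$ agrees with some
$W_p$, up to a bounded number of letters at its ends. So $\Delta(\theta^nr)$ is bounded,
contrary to (\ref{H}). \qed

\medskip

A tame thick overlap has tame thick descendants at every depth, so two of them, at
depths $n<n'$, coincide. Then $(\theta^{n'}-\theta^n)o\in\Z[\theta]$. Consequently
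there is an integer $q$ such that all tame thick overlaps have their offsets in
$q^{-1}\Z[\theta]$.

Let $E$ be the set of $e\in q^{-1}\Z[\theta]$ with $|e|\le\lam_*$ whose other
conjugates are bounded by $K'$. Here $K'\ge2K+1$ is chosen so large that $E$ contains
the offsets of all tame thick overlaps. The set $E$ is finite.

\begin{lemma}\label{lem-per}
Let $\om=(a,b,o)$ be an overlap that is not tame, with $\theta^ko\in q^{-1}\Z[\theta]$
for some $k$. Then there are $d\in\Nat$ and $c_\om>0$ such that for every large $n$
the following holds. Some $n$-descendant $\om'$ has length at least $4\delta/3$ and
offset in $E$, and $\Gam_n(\om,\om')$ contains an arithmetic progression with step $d$
and at least $1+c_\om n$ terms.
\end{lemma}

{\em Proof.} The other conjugates of $\theta^no$ tend to zero. So by (\ref{conj}), all
descendants of large depth have their offsets in $E$. Thus the descendants of $\om$ are
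the vertices of a finite directed graph, whose edges lead to children and are weighted
by gains. Since $\om$ is not tame, $\#\Gam_n(\om,\om_1)$ is unbounded for some thick
vertex $\om_1$.

Consider the pairs (length, total weight) of the paths from $\om$ to $\om_1$. By
Parikh's theorem \cite{Par}, applied to the regular language of these paths, the pairs
form a finite union of sets
$$
\Big\{(n_*,v_*)+\sum_iy_i(p_i,v_i):\ y_i\in\Z_{\ge0}\Big\},\qquad p_i\ge1.
$$
If all the vectors $(p_i,v_i)$ of such a set are proportional, it has at most one point
for each length. So in one of these sets two of the vectors, say the first two, satisfy
$d=|p_2v_1-p_1v_2|\ne0$. At length $n_*+yp_1p_2$ we then find the weights
$$
v_*+ip_2v_1+(y-i)p_1v_2,\qquad0\le i\le y.
$$
To reach an arbitrary large $n$, append between $1$ and $p_1p_2$ steps, using
(\ref{child}). \qed

\medskip

Let $F$ be the finite set of the numbers $\lam\cdot(\ell(P')-\ell(P))$, where $P,P'$ are
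prefixes of words $\zeta(a)$. Fix $\eta>0$ such that $\theta\eta\le\delta/3$ and such that
distinct points of $E\cup(\theta E+F)$ are more than $(\theta+1)\eta$ apart. Call an
overlap {\em generic} if it is thick and its offset is at distance at least $\eta$ from
$E$. The generic overlaps form a compact set, and none of them is tame.

\begin{lemma}\label{lem-step}
Let $\Kk$ be a compact set of overlaps, none of them tame. There are $n_1\in\Nat$,
$c_1>0$ and a finite set $\Dk\subset\Nat$ with the following property. For every
$\om\in\Kk$ and $N\ge n_1$ there are $1\le n\le N$ and a thick overlap $\om'$ such that

{\bf (i)} $\Gam_n(\om,\om')$ contains a progression with step in $\Dk$ and at least
$1+c_1n$ terms;

{\bf (ii)} either $\om'$ is generic or $n=N$.
\end{lemma}

{\em Proof.} Each $\om\in\Kk$ has a thick descendant that arises with two different
gains. By (\ref{child}) we may take its length to be greater than $\delta$, and then the
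property persists under small changes of the offset. By compactness and (\ref{child}),
there is a single $k$ such that every $\om\in\Kk$ has a thick $k$-descendant $\om_0$ with
$\#\Gam_k(\om,\om_0)\ge2$. The differences of gains at depth $k$ lie in a finite set.

Only finitely many overlaps $\om^*=(a,b,o^*)$ satisfy
\begin{equation}\label{star}
\theta^ko^*+\lam\cdot(\ell(P')-\ell(P))\in E
\end{equation}
for some prefixes $P$ of $\zeta^k(a)$ and $P'$ of $\zeta^k(b)$. Choose $k_1$ so large that
Lemma \ref{lem-per} applies, for all $n\ge k_1$, to each of these that is not tame. By
Lemma \ref{lem-fin}, we may also require that changing the offset of an element of $\Kk$
by less than $\eta\theta^{-k_1}$ produces an overlap that is not tame. Put $n_1=k+k_1$.

Given $\om=(a,b,o)\in\Kk$, choose $\om_0$ as above, and then successive thick children
$\om_1,\ldots,\om_{k_1}$. If some $\om_i$ is generic, take $\om'=\om_i$ and $n=k+i$. Here
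a progression with two terms is enough, since $n\le n_1$.

Otherwise the offset $o_i$ of each $\om_i$ is within $\eta$ of some $e_i\in E$. We have
$o_{i+1}=\theta o_i+f_i$ with $f_i\in F$. So $|e_{i+1}-\theta e_i-f_i|<(\theta+1)\eta$,
which forces $e_{i+1}=\theta e_i+f_i$. Hence $o_i-e_i=\theta^i(o_0-e_0)$. The number
$\xi=\theta^{-k}(o_0-e_0)$ therefore satisfies $\theta^{n_1}|\xi|<\eta$. The overlap
$\om^*=(a,b,o-\xi)$ satisfies (\ref{star}) and is not tame.

Let $n$ be the least integer with $\theta^n|\xi|\ge\eta$, or let $n=N$ if there is no such
integer up to $N$. Then $n\ge n_1$ and $\theta^n|\xi|<\theta\eta$. Lemma \ref{lem-per}
gives an $n$-descendant $(a',b',e)$ of $\om^*$, with $e\in E$, carrying a progression of
gains. The same prefixes exhibit
$$
\om'=(a',b',e+\theta^n\xi)
$$
as an $n$-descendant of $\om$, with the same gains. Its length is at least
$4\delta/3-\theta\eta\ge\delta$. If $\theta^n|\xi|\ge\eta$, its offset is at distance at
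least $\eta$ from $e$ and from every other point of $E$, so it is generic. As only finitely
many $\om^*$ occur, $c_1$ and $\Dk$ can be chosen uniformly. \qed

\medskip

{\em Proof of Proposition \ref{prop-ap}.} Let $r\in[2\lam_*,2\theta\lam_*]$. We claim that
some overlap realized at distance $r$ is not tame. Superimpose a tiling with tile lengths
$\lam$ and its translate by $r$, and consider the finitely many overlaps over a long fixed
interval. Suppose that all of them are tame. Adjacent overlaps have adjacent descendants.
So by (\ref{tame}), the values of $g\cdot\ell$ on the words realizing their $n$-descendants
form a set of bounded diameter. By linear recurrence, $\Delta(\theta^nr)$ is then bounded,
contrary to (\ref{H}). This proves the claim.

By Lemma \ref{lem-fin}, the same word realizes a non-tame overlap at all distances close to
$r$. So there is a compact set $\Kk_0$ of non-tame overlaps such that some element of $\Kk_0$
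is realized at each distance $r\in[2\lam_*,2\theta\lam_*]$. Let $\Kk$ be the union of $\Kk_0$
and the set of generic overlaps.

Write $\theta^{-j}\sigma=\theta^Nr$ with $r$ in this range, so that $N\ge c\log\sigma$. Start
from an element $\om\in\Kk_0$ realized at distance $r$. Apply Lemma \ref{lem-step} repeatedly,
as long as at least $n_1$ of the $N$ levels remain, and then use (\ref{child}) to reach depth
$N$. The stages use at least $N-n_1$ levels in total. So the stages that share some one step
$d\in\Dk$ use at least $(N-n_1)/\#\Dk$ levels. A sum of progressions with step $d$ and with
$1+y_i$ terms is a progression with $1+\sum y_i$ terms. By (\ref{add}), we arrive at a thick
$\om'$ for which $\Gam_N(\om,\om')$ contains a progression with step $d$ and at least $1+cN$
terms. The corresponding words are the $W_i$. \qed

\medskip

{\em Proof of Proposition \ref{prop-gap}.} Here $\theta=|\det M|$ is an integer. After
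replacing $\zeta$ by a power, we have $\theta\ge4$ and $\theta_2=1$. Let $g$ be an integer left
eigenvector for $\theta_2$. Then $(1,1)=\gamma\lam+\gamma'g$ with $\gamma>0$, and $g_0\ne g_1$.

Suppose that some allowed word has length $n$ and natural length within $\lam_*$ of $\sigma$.
Then $n\asymp\sigma$. Every word of natural length within $\lam_*$ of $\sigma$ has length
$n+O(\Delta(\sigma)+1)$. Every word of length $n$ has natural length $\sigma+O(b(n)-a(n)+1)$.
Comparing words of the two kinds that start at the same position, we get
$$
b(n)-a(n)+1\asymp\Delta(\sigma)+1.
$$
So (\ref{exc}) implies (\ref{H}). Proposition \ref{prop-ap} with $j=0$ then gives
$\Delta(\sigma)\ge c\log\sigma$, and hence $b(n)-a(n)\ge c\log n$ for large $n$. The reverse
inequality follows from (\ref{acc}). \qed

\section{Proofs of other results, concluding remarks, and open questions}

{\em Proof of Theorem \ref{th-many}.} Apart from the minimal polynomial of $\theta$, each
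irreducible factor of the characteristic polynomial of $M$ has all its roots in the closed unit
disk. By Kronecker's theorem these roots are zero or roots of unity. After replacing $\zeta$ by a
power, we may assume that $\theta\ge4$ and that every eigenvalue of modulus one equals $1$. By
semisimplicity,
$$
\bt=(1,\ldots,1)=\gamma\lam+g'+e,
$$
where $\gamma>0$, the vector $g'$ is rational with $g'M=g'$, and $e$ belongs to the contracting
subspace. Let $g$ be a positive multiple of $g'$ with integer entries. For $m\ge\#\Ak$, the vector
$eM^m$ is a linear combination of the conjugates of $\lam$. Therefore
\begin{equation}\label{dec}
\bt^{(m)}\cdot\ell(W)=\gamma\theta^m\lam\cdot\ell(W)+g'\cdot\ell(W)+O(1),
\end{equation}
where the last term depends only on $m$ and on $\lam\cdot\ell(W)$.

\smallskip

{\em The lower bound.} Consider the words $W$ with $\bt^{(m)}\cdot\ell(W)\in[s,s+\theta^m]$.
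Suppose that their values $g\cdot\ell(W)$ lie in an interval of length $H\le\theta^m$. By
(\ref{dec}), their natural lengths lie in an interval of bounded length, and so take boundedly many
values. Hence
\begin{equation}\label{count}
\#\big(\Lam_m\cap[s,s+\theta^m]\big)\le C(H+1).
\end{equation}
By (\ref{acc}) we may take $H=C\log s$. If $s=\exp(c\theta^m)$ with $c$ small, it follows that
$\Lam_m$ misses an integer in $[s,s+\theta^m]$. Lemma \ref{lem-red} gives $\log\tau(U,V)\ge cL$.

\smallskip

{\em Verification of (\ref{H}).} Suppose that $\Delta(\sigma)\le C_0$ for arbitrarily large
$\sigma$. Fix a large $m$. For such a $\sigma$, the words of natural length within $\lam_*$ of
$\sigma$ all have length $s+O(C_0+1)$, for some integer $s$. A word of length in $[s,s+\theta^m]$
is obtained from one of them by adding or deleting $O(\theta^m)$ letters at the end. By (\ref{acc}),
the values of $g\cdot\ell$ on these words lie in an interval of length $O(m)$. Since
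$g\cdot\ell(\zeta^m(W))=g\cdot\ell(W)$, the bound (\ref{count}) applies with $H=O(m)$. So $\Lam_m$
misses arbitrarily large integers. By Lemma \ref{lem-red}, this contradicts topological mixing.

\smallskip

{\em Residue classes.} Fix $d\in\Nat$. We claim that every allowed word of length at least $C_dL$
contains occurrences of $V$ starting in every residue class modulo $d$.

Since $S$ is minimal and topologically mixing, $S^d$ is minimal. The set of points in which the
$k$-supertile $\zeta^k(0)$ starts at the origin is open, so every $S^d$-orbit visits it with bounded
gaps. Thus there is $K_k$ such that every allowed word of length $K_k$ has prefixes $P0$ with
$\bt^{(k)}\cdot\ell(P)$ in any prescribed class modulo $d$. This property depends only on
$\bt^{(k)}$ modulo $d$, so $K_k$ can be taken independent of $k$. Choosing $k$ such that
$\theta^k\asymp L$ and $V$ occurs in $\zeta^k(0)$ proves the claim.

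\smallskip

{\em The upper bound.} Let $s\ge e^{C_1L}$ be an integer, where $C_1$ is a large constant. Apply
Proposition \ref{prop-ap} with $\sigma=s/\gamma$ and $j=\lfloor\log\sigma/(2\log\theta)\rfloor$. We
obtain a thick overlap $(a,b,o)$ and words $W_0,\ldots,W_J$, where we may assume that
$J\asymp\log s$. These words have the same natural length. So by (\ref{dec}) and (\ref{acc}),
$$
|\zeta^j(W_i)|=s+o'+id',\qquad o'=\gamma\theta^jo+O(\log s),
$$
where $o'$ is an integer and $d'$ is a positive integer from a fixed finite set.

The intervals $[0,|\zeta^j(a)|]$ and $o'+[0,|\zeta^j(b)|]$ have an intersection of length at least
$\gamma\delta\theta^j-O(\log s)\ge c\sqrt s$. Choose an occurrence of $U$ in $\zeta^j(a)$ that starts
at a position $p$ within $O(L)$ of the midpoint of this intersection. The positions from $p-o'-Jd'$
to $p-o'$ then lie inside $\zeta^j(b)$, and there are at least $cC_1L$ of them. If $C_1$ is large,
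the claim above gives an occurrence of $V$ in $\zeta^j(b)$ starting at $p-o'-id'$, for some
$0\le i\le J$. In the allowed word $\zeta^j(W_ib)$, these occurrences of $U$ and $V$ are at distance
$$
(s+o'+id')+(p-o'-id')-p=s.
$$
So $s\in D(U,V)$, and therefore $\tau(U,V)\le e^{C_1L}$. \qed

\medskip

{\em Proof of Proposition \ref{prop-low}.} Let $k=m-m_0$ be as in Lemma \ref{lem-red}, and let
$x\ge C$. Let $\nu(x)$ be the number of vectors $\ell(W)$, with $W$ allowed, such that
$\bt^{(k)}\cdot\ell(W)\in[\theta^kx,\theta^k(x+1)]$. If $\nu(x)<\theta^k-1$, then $\Lam_k$ misses an
integer in this interval, and so $\tau(U,V)\ge cLx$.

Each of these words is a prefix of an allowed word of length $\lceil Cx\rceil$, and each word of that
length has only boundedly many such prefixes. So $\nu(x)\le Cx$. Taking $x=c\theta^k$ gives the first
bound.

Next, complete $\theta^{-k}\bt^{(k)}$ to a basis by the real and imaginary parts of generalized left
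eigenvectors for $\theta_2,\theta_3,\ldots$. The change of basis and its inverse are bounded uniformly
in $k$. By (\ref{acc}), our vectors lie in a box with one side of length $1$ and with the other sides
of length at most $x^{\log^+|\theta_i|/\log\theta}(\log x)^C$. Hence $\nu(x)\le x^\beta(\log x)^C$.
Take $x=\theta^{k/\beta}k^{-C'}$ if $\beta>0$, and $x=\exp(\theta^{ck})$ if $\beta=0$. \qed

\medskip

{\em Proof of Corollary \ref{cor}.} Part (i) follows from $Q_m(\eps)\ge A_m/(2\eps)$.

For the upper bounds, put $\rho_m=B_m/A_m$, and let $q$ be the first continued fraction denominator of
$\rho_m$ with $q\ge2A_m/\eps$. The first $q$ multiples of $\rho_m$ come within $2/q$ of every point
modulo $1$. So $Q_m(\eps)\le q$. The preceding denominator $q'$ satisfies $\|q'\rho_m\|<1/q$, where
$\|\cdot\|$ denotes the distance to $\Z$. Thus
\begin{equation}\label{cf}
Q_m(\eps)\le\max\{\|q'\rho_m\|^{-1}:\ 1\le q'<2A_m/\eps\}.
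\end{equation}

In case (ii), condition (\ref{irr}) makes $\theta$ irrational, so $|\theta_2|>1$. The ratio
$\rho_m=t_1/t_0$ is a fixed quadratic irrational. Hence $\|q'\rho_m\|\ge c/q'$, and
$Q_m(\eps)\asymp\theta^m/\eps$.

For (iii), let $\rho_0$ range over a compact interval of positive numbers. The map
$\rho_0\mapsto\rho_m$ is a M\"obius transformation whose derivative has modulus
$\asymp(|\theta_2|/\theta)^m$. Let $I_m$ be its image. For $k\ge1$ put $Y=C\theta^m2^k$ and
$y=(Y\log^3Y)^{-1}$. The set of $\rho\in I_m$ with $\|q'\rho\|<y$ for some $q'\le Y$ has measure at
most $Cy(Y|I_m|+\log Y)$. Since $Y|I_m|\ge c2^k$, the corresponding set of $\rho_0$ has measure at most
$$
C(m+k)^{-3}+C2^{-k}(m+k)^{-2}.
$$
This is summable over $m$ and $k$. By the Borel--Cantelli lemma and (\ref{cf}), with
$2^{-k}<\eps\le2^{1-k}$, almost every $\rho_0$ satisfies
$Q_m(\eps)\le C(\theta^m/\eps)\log^3(\theta^m/\eps)$ for all large $m$ and all $\eps\in(0,1]$. Now apply
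Theorem \ref{th-flow}. \qed

\begin{example}
Let $\zeta(0)=0111$ and $\zeta(1)=0$. The eigenvalues are $(1\pm\sqrt{13})/2$. Condition (\ref{gcd})
holds, because $\det M=-3$ and $(1,1)M\equiv(1,1)\pmod 3$. So $\tau(U,V)\asymp L^{1+1/\alpha}$, with
$1+1/\alpha=4.15\ldots$. For the topologically mixing substitution $0\mapsto001$, $1\mapsto11100$ of
\cite{DK}, the eigenvalues are $4$ and $1$. Here $b(n)-a(n)\asymp\log n$ and $\log\tau(U,V)\asymp L$.
\end{example}

\begin{example}
Let $p$ and $q>p+2$ be odd primes, and take any substitution with matrix
$$
M=\left[\begin{array}{cc}p+1&q-p-1\\ 1&q-1\end{array}\right].
$$
The eigenvalues are $q$ and $p$. The substitution is aperiodic, since its discrepancy is unbounded. The
lengths $A_m=|\zeta^m(0)|$ and $B_m=|\zeta^m(1)|$ satisfy
$$
A_m+B_m=2q^m,\qquad(q-p-1)A_m-B_m=(q-p-2)p^m.
$$
A common prime factor of $A_m$ and $B_m$ would have to divide $\det M=pq$, and these identities exclude
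both $p$ and $q$. So $\tau(U,V)\asymp L^{1+\log q/\log p}$. These exponents are dense in $(2,\infty)$. In
particular, the exponent $2$ in Proposition \ref{prop-low} cannot be increased.
\end{example}

\noindent{\bf Open questions.}

\smallskip

{\bf 1.} One would like to know the order of $\tau$ for every topologically mixing primitive
substitution. On more than two letters we have determined it only under the hypotheses of
Theorem \ref{th-many}. When $|\theta_2|>1$ we have no upper bound on larger alphabets, because the proof of
Lemma \ref{lem-in} is planar. Is $\tau$ always polynomial in $L$ in that case?

\smallskip

{\bf 2.} Suppose that $|\theta_2|=1$, and that either $\theta$ is a Salem number or $M$ has a nontrivial
Jordan block for a root of unity. Proposition \ref{prop-low} gives $\log\tau\ge L^c$. In the topologically
mixing case, is $\log\tau$ always comparable to a power of $L$?

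\smallskip

{\bf 3.} How does $\tau(U,V)$ grow, even on two letters, when $U$ is fixed and $|V|\to\infty$?

\end{document}
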